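\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\tm}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Evans function and parity via an explicit parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A53, 34D09; Secondary 47J15, 34C23, 34C37}

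\begin{abstract}
Linearizing a Carath\'eodory equation in $\R^d$ along a branch of bounded entire solutions gives a path of Fredholm operators. P\"otzsche and Skiba proved that its parity is the product of the signs of an Evans function at the two endpoints.

We give a short proof of this theorem. An explicit perturbation of rank at most $d$ makes every operator of the path invertible. Up to this invertible factor, the original operator is the direct sum of the Evans matrix and an identity. The Fredholm property, the criterion for invertibility and the parity formula are all read off from this factorization.
\end{abstract}

\maketitle

\section{From a cut-off function to a parametrix}
When a differential equation depends explicitly on time, bounded entire solutions take over the role of equilibria. For a parametrized Carath\'eodory equation
\begin{equation}
	\tag{$C_\lambda$}\label{cde}
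	\dot x=f(t,x,\lambda)
\end{equation}
in $\R^d$, bifurcations from a given branch of such solutions can be detected from the linearizations $T(\lambda)=\frac{\mathrm d}{\mathrm dt}-A(\cdot,\lambda)$ along the branch. The relevant invariant is the \emph{parity} $\sigma(T,[a,b])\in\set{-1,1}$ of Fitzpatrick, Pejsachowicz and Rabier \cite{FP91,FP93,FPR}. Its definition involves a parametrix, which is usually known only to exist. An \emph{Evans function} $E$, on the other hand, is a $d\tm d$ determinant formed from bases of the stable and unstable subspaces. The main theorem of P\"otzsche and Skiba \cite[Thm.~3.6]{PS} states that
\begin{equation}\label{formula}
	\sigma(T,[a,b])=\sgn E(a)\cdot\sgn E(b).
\end{equation}
It leads to local \cite{PS} and global \cite{LPS} bifurcation of homoclinic solutions.

Formulas of this kind go back to Pejsachowicz \cite{Pej}, who treated closed paths whose coefficients have hyperbolic limits as $t\to\pm\infty$. Hu and Portaluri \cite{HP} obtained \eqref{formula} for such coefficients and non-closed paths of operators $H^1\to L^2$. In \cite{PS} the coefficients are only measurable in time, the limits are replaced by exponential dichotomies on the semiaxes, and the spaces consist of bounded functions. Most recently, Skiba, Strzelecki and Waterstraat \cite{SSW} proved an index theorem in relative $K$-theory for continuous coefficients, operators $H^1\to L^2$ and compact parameter spaces. All these proofs work with vector bundles.

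Our proof of \eqref{formula} writes down a parametrix and applies the definition of the parity. It rests on one observation. If a forward bounded and a backward bounded solution are glued by a cut-off function, then the error lies in a space of dimension $d$, and it is measured by the Evans matrix $M(\lambda)$. We perturb $T(\lambda)$ so that this matrix is replaced by the identity. The perturbed operator $S(\lambda)$ is invertible for all $\lambda$, and $S(\lambda)^{-1}T(\lambda)$ is the direct sum of $M(\lambda)$ and an identity.

Sect.~\ref{sec2} fixes the setting and proves two elementary lemmas. The theorem and its proof occupy Sect.~\ref{sec3}. In Sect.~\ref{sec4} we compare the argument with earlier ones and name the sources of its ingredients. App.~\ref{appA} states the two facts from degree theory that we quote. App.~\ref{appB} shows that Evans functions exist under the assumptions of \cite{PS}; it is not needed in the proof of \eqref{formula}. No result of \cite{PS} is used.

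\paragraph{Notation}
The semiaxes are $\R_+:=[0,\infty)$ and $\R_-:=(-\infty,0]$. For Banach spaces $X,Y$, the symbols $L(X,Y)$, $GL(X,Y)$ and $F_0(X,Y)$ stand for the bounded, the invertible and the index $0$ Fredholm operators. Kernel and range are $N(\cdot)$ and $R(\cdot)$, and $I_X$, $I_d$ are the identities on $X$, $\R^d$. A matrix $\Xi$ with linearly independent columns has the left inverse $\Xi^\dagger:=(\Xi^T\Xi)^{-1}\Xi^T$, which depends continuously on $\Xi$. Matrices without columns are allowed.

\section{Carath\'eodory equations and dichotomies}
\label{sec2}
Let $\Omega\subseteq\R^d$ be nonempty, open and convex, and let $\tilde\Lambda\subseteq\R$. The assumptions on \eqref{cde} are taken from \cite{PS}.

\begin{hypothesis*}[$\mathbf{H_0}$]
The map $f:\R\tm\Omega\tm\tilde\Lambda\to\R^d$ is measurable in $t$ and, for a.a.\ $t$, of class $C^1$ in $x$. For $j\in\set{0,1}$, $\lambda\in\tilde\Lambda$ and bounded $B\subseteq\Omega$, the function $t\mapsto\sup_{x\in B}|D_2^jf(t,x,\lambda)|$ is essentially bounded. Given $\lambda_0\in\tilde\Lambda$ and $\eps>0$, there is a $\delta>0$ such that
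\begin{equation}\label{unif}
	\esssup_{t\in\R}\abs{D_2^jf(t,x,\lambda)-D_2^jf(t,x',\lambda_0)}<\eps
\end{equation}
whenever $x,x'\in\Omega$, $\abs{x-x'}<\delta$ and $\abs{\lambda-\lambda_0}<\delta$.
\end{hypothesis*}

\begin{hypothesis*}[$\mathbf{H_1}$]
Each equation \eqref{cde} has a bounded entire solution $\phi_\lambda:\R\to\Omega$. The map $\lambda\mapsto\phi_\lambda$ is continuous in the supremum norm, and some $\bar\rho>0$ satisfies $\dist(\phi_\lambda(t),\partial\Omega)>\bar\rho$ for all $t$ and $\lambda$.
\end{hypothesis*}

Let $L_0^\infty(\R)$ be the closed subspace of $L^\infty(\R)=L^\infty(\R,\R^d)$ of functions with essential limit $0$ at $\pm\infty$, and let $W_0^{1,\infty}(\R):=\set{y\in W^{1,\infty}(\R):\,y,\dot y\in L_0^\infty(\R)}$. We treat the two cases
\begin{equation}\label{pairs}
	(X,Y)=\bigl(W^{1,\infty}(\R),L^\infty(\R)\bigr)
	\quad\text{and}\quad
	(X,Y)=\bigl(W_0^{1,\infty}(\R),L_0^\infty(\R)\bigr)
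\end{equation}
together, and identify elements of $X$ with their continuous representatives. Solutions of \eqref{cde} near $\phi_\lambda$ correspond to zeros of
\begin{equation*}
	[G(y,\lambda)](t):=\dot y(t)-f(t,\phi_\lambda(t)+y(t),\lambda)+f(t,\phi_\lambda(t),\lambda),
\end{equation*}
where $y\in X$ and $\norm{y}_\infty<\bar\rho$. The \emph{variation equation}
\begin{equation}
	\tag{$V_\lambda$}\label{var}
	\dot x=A(t,\lambda)x,\qquad A(t,\lambda):=D_2f(t,\phi_\lambda(t),\lambda),
\end{equation}
has measurable and essentially bounded coefficients. Hence a locally absolutely continuous function $y:\R\to\R^d$ satisfies
\begin{equation}\label{member}
	y\in X\quad\Leftrightarrow\quad y\in Y\ \text{ and }\ \dot y-A(\cdot,\lambda)y\in Y.
\end{equation}
We write $\Phi_\lambda(t,s)$ for the transition matrix of \eqref{var} and put $\Phi_\lambda(t):=\Phi_\lambda(t,0)$.

\begin{lemma}[linearization]\label{lemlin}
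If $(H_0$--$H_1)$ hold, then $T(\lambda):=D_1G(0,\lambda)\in L(X,Y)$ is given by $T(\lambda)y=\dot y-A(\cdot,\lambda)y$. Moreover, $A(\cdot,\lambda)\in L^\infty(\R,\R^{d\tm d})$, $T(\lambda)\in L(X,Y)$ and $\Phi_\lambda|_{[0,1]}\in C([0,1],\R^{d\tm d})$ depend continuously on $\lambda$.
\end{lemma}
\begin{proof}
Fix $\lambda_0,\eps,\delta,\lambda$ as in \eqref{unif} with $j=1$. Using a countable dense set of pairs $(x,x')$ and the continuity of $D_2f$ in $x$, we obtain the bound $\leq\eps$ outside one null set of times that does not depend on $(x,x')$. With $x=\phi_\lambda(t)$ and $x'=\phi_{\lambda_0}(t)$, this and $(H_1)$ give the continuity of $\lambda\mapsto A(\cdot,\lambda)$. With $\lambda=\lambda_0$, the Mean Value Theorem gives
\begin{equation*}
	\abs{[G(y,\lambda)](t)-\dot y(t)+A(t,\lambda)y(t)}\leq\eps\abs{y(t)}
	\quad\text{a.e., if }\norm{y}_\infty<\min\set{\delta,\bar\rho}.
\end{equation*}
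This identifies $T(\lambda)$ in both cases \eqref{pairs}, and $T$ is continuous because $A$ is. The last assertion follows from Gronwall's bound $\abs{\Phi_\lambda(t,s)}\leq e^{\norm{A(\cdot,\lambda)}_\infty\abs{t-s}}$ and
\begin{equation*}
	\Phi_\lambda(t)-\Phi_{\lambda_0}(t)=\int_0^t\Phi_\lambda(t,s)[A(s,\lambda)-A(s,\lambda_0)]\Phi_{\lambda_0}(s)\dd s.
	\qedhere
\end{equation*}
\end{proof}

Equation \eqref{var} has an \emph{exponential dichotomy} on $\R_\pm$ if there are constants $K\geq1$, $\alpha>0$ and projections $P_\lambda^\pm(t)=\Phi_\lambda(t)P_\lambda^\pm(0)\Phi_\lambda(t)^{-1}$ such that \emph{Green's function}
\begin{equation*}
	\Gamma_\lambda^\pm(t,s):=
	\begin{cases}
		\Phi_\lambda(t,s)P_\lambda^\pm(s),&s\leq t,\\
		-\Phi_\lambda(t,s)[I_d-P_\lambda^\pm(s)],&t<s
	\end{cases}
\end{equation*}
satisfies
\begin{equation}\label{ed}
	\abs{\Gamma_\lambda^\pm(t,s)}\leq Ke^{-\alpha\abs{t-s}}\quad\text{for all }t,s\in\R_\pm.
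\end{equation}
We need two classical consequences (cf.\ \cite{Coppel}). Here and below, $\theta:\R\to[0,1]$ is a fixed $C^1$-function with $\theta=0$ on $\R_-$ and $\theta=1$ on $[1,\infty)$.

\begin{lemma}[solutions on the semiaxes]\label{lemhalf}
If \eqref{var} has exponential dichotomies on $\R_+$ and on $\R_-$, then the following hold:
\begin{enumerate}
	\item[$(a)$] The solution $\Phi_\lambda(\cdot)\xi$ is bounded on $\R_+$ if and only if $\xi\in R(P_\lambda^+(0))$, and on $\R_-$ if and only if $\xi\in N(P_\lambda^-(0))$. It then decays exponentially on that semiaxis.
	\item[$(b)$] For each $g\in Y$, the equation $\dot x=A(t,\lambda)x+g(t)$ has entire solutions $x_+,x_-$ with $\theta x_++(1-\theta)x_-\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $\lambda$.

(a) If $\xi\in R(P^+(0))$, then $\Phi(t)\xi=\Gamma^+(t,0)\xi$ decays exponentially on $\R_+$. If $\Phi(\cdot)\xi$ is bounded on $\R_+$, let $t\to\infty$ in $[I_d-P^+(0)]\xi=-\Gamma^+(0,t)\Phi(t)\xi$ to obtain $\xi\in R(P^+(0))$. Time reversal, which interchanges $P^-$ and $I_d-P^-$, gives the claim for $\R_-$.

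(b) For $t\in\R_\pm$ put $x_\pm(t):=\int_{\R_\pm}\Gamma^\pm(t,s)g(s)\dd s$. Then
\begin{equation*}
	\Phi(t)^{-1}x_+(t)=\int_0^tP^+(0)\Phi(s)^{-1}g(s)\dd s-\int_t^\infty[I_d-P^+(0)]\Phi(s)^{-1}g(s)\dd s
\end{equation*}
has the derivative $\Phi^{-1}g$, and the same holds for $\Phi^{-1}x_-$. So $x_\pm$ solve the inhomogeneous equation on $\R_\pm$, and we continue them to entire solutions. By \eqref{ed},
\begin{equation}\label{conv}
	\abs{x_\pm(t)}\leq K\int_\R e^{-\alpha\abs{r}}\abs{g(t-r)}\dd r\quad\text{for all }t\in\R_\pm.
\end{equation}
The right-hand side is bounded. If $g\in L_0^\infty(\R)$, it tends to $0$ as $\abs{t}\to\infty$ by dominated convergence.
\end{proof}

\section{Evans function and parametrix}
\label{sec3}
Let $[a,b]\subseteq\tilde\Lambda$ be an interval such that each \eqref{var}, $\lambda\in[a,b]$, has exponential dichotomies on both semiaxes. Let $\Xi^+:[a,b]\to\R^{d\tm(d-m)}$ and $\Xi^-:[a,b]\to\R^{d\tm m}$ be continuous maps whose columns are bases of $R(P_\lambda^+(0))$ and $N(P_\lambda^-(0))$, respectively. In this situation we call
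\begin{equation*}
	M(\lambda):=\bigl(\Xi^+(\lambda),\Xi^-(\lambda)\bigr)\in\R^{d\tm d}
	\quad\text{and}\quad
	E(\lambda):=\det M(\lambda)
\end{equation*}
an \emph{Evans matrix} and an \emph{Evans function on $[a,b]$}. This is the definition of \cite[Prop.~3.3]{PS}. There, the existence of $E$ is secured by taking $[a,b]$ close to a parameter $\lambda^\ast$ as in

\begin{hypothesis*}[$\mathbf{H_2}$]
For some $\lambda^\ast\in\tilde\Lambda$, equation $(V_{\lambda^\ast})$ has exponential dichotomies on both semiaxes, and the Morse indices $m^+:=d-\dim R(P_{\lambda^\ast}^+(0))$ and $m^-:=\dim N(P_{\lambda^\ast}^-(0))$ agree.
\end{hypothesis*}

This hypothesis plays no other role (see Prop.~\ref{propex}). The following statement covers every Evans function on every interval, and hence contains both parts of \cite[Thm.~3.6]{PS}.

\begin{theorem}[Evans function and parity]\label{thmmain}
Let $(H_0$--$H_1)$ hold, let $E$ be an Evans function on $[a,b]$, and let $(X,Y)$ be either of the pairs \eqref{pairs}. Then $T(\lambda)=D_1G(0,\lambda)$ defines a path $T:[a,b]\to F_0(X,Y)$, and $T(\lambda)$ is invertible if and only if $E(\lambda)\neq0$. If $E(a)\cdot E(b)\neq0$, then
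\begin{equation*}
	\sigma(T,[a,b])=\sgn E(a)\cdot\sgn E(b).
\end{equation*}
\end{theorem}
\begin{proof}
In steps (I)--(III) the parameter $\lambda$ is fixed and omitted.

(I) Write $c=(c^+,c^-)\in\R^{d-m}\tm\R^m=\R^d$ and define three bounded linear maps:
\begin{align*}
	J&:\R^d\to Y,& Jv&:=\dot\theta\,\Phi v,\\
	Z&:\R^d\to X,& Zc&:=\theta\,\Phi\,\Xi^+c^+-(1-\theta)\,\Phi\,\Xi^-c^-,\\
	\ell&:X\to\R^d,& \ell y&:=\bigl((\Xi^+)^\dagger\Phi(1)^{-1}y(1),\,-(\Xi^-)^\dagger y(0)\bigr).
\end{align*}
The map $J$ is injective. If $x_+,x_-$ are entire solutions of $\dot x=Ax+g$, then $x_+-x_-=\Phi(\cdot)(x_+(0)-x_-(0))$. So the product rule gives the \emph{gluing identity}
\begin{equation}\label{glue}
	\bigl(\tfrac{\mathrm d}{\mathrm dt}-A\bigr)\bigl(\theta x_++(1-\theta)x_-\bigr)=g+J\bigl(x_+(0)-x_-(0)\bigr).
\end{equation}
Take $g=0$ and $x_\pm=\pm\Phi\,\Xi^\pm c^\pm$. By Lemma~\ref{lemhalf}(a) and \eqref{member}, $Zc$ does belong to $X$, and we obtain the first of the identities
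\begin{equation}\label{ident}
	TZ=JM,\qquad \ell Z=I_d.
\end{equation}
The second follows by evaluating $Zc$ at $t=1$ and $t=0$.

(II) \underline{Claim}: \emph{$R(T)+R(J)=Y$, and $Ty\in R(J)$ implies $y\in R(Z)$.}\\
Given $g\in Y$, take $x_\pm$ from Lemma~\ref{lemhalf}(b). By \eqref{glue} and \eqref{member}, the glued function lies in $X$ and $T$ maps it into $g+R(J)$. This proves the first assertion.

Now let $y\in X$ satisfy $Ty=Jv$, and put $x_-:=\Phi(\cdot)y(0)$, $x_+:=\Phi(\cdot)(y(0)+v)$. By \eqref{glue}, the function $\theta x_++(1-\theta)x_-$ solves the same initial value problem as $y$, so it equals $y$. Since $y$ is bounded, $x_\pm$ is bounded on $\R_\pm$. Lemma~\ref{lemhalf}(a) gives $x_\pm(0)\in R(\Xi^\pm)$, that is, $y\in R(Z)$.

(III) \underline{Claim}: \emph{$S:=T+J(I_d-M)\ell$ belongs to $GL(X,Y)$.}\\
From \eqref{ident} we get
\begin{equation}\label{SZ}
	SZ=J.
\end{equation}
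If $Sy=0$, then $Ty\in R(J)$, so $y=Zc$ by (II). Then $Jc=SZc=0$, and hence $y=0$. Next, $R(S)$ contains $R(J)$ by \eqref{SZ}. It therefore also contains the range of $T=S-J(I_d-M)\ell$, and (II) gives $R(S)=Y$. So $S$ is bijective, and its inverse is bounded by Banach's theorem.

(IV) By \eqref{SZ} and the definition of $S$,
\begin{equation}\label{factor}
	F:=S^{-1}T=I_X-Z(I_d-M)\ell.
\end{equation}
Since $\ell Z=I_d$, we have $X=R(Z)\oplus N(\ell)$. The operator $F$ is the identity on $N(\ell)$, and $FZ=ZM$ shows that on $R(Z)$ it is similar to $M$. Thus $T=SF$ is Fredholm of index $0$, and it is invertible if and only if $E=\det M\neq0$. In that case, \eqref{degree} with $V=R(Z)$ gives $\deg_{LS}F=\sgn E$.

Finally, let $\lambda$ vary. The maps $T$, $J$, $M$ and $\ell$ are continuous in $\lambda$ by Lemma~\ref{lemlin} and the continuity of $\Xi^\pm$; note that $J$ and $\ell$ involve $\Phi_\lambda$ only on $[0,1]$. Hence $\lambda\mapsto S(\lambda)^{-1}$ is a path in $GL(Y,X)$, and by \eqref{factor} it is a parametrix for $T$. The definition \eqref{parity} of the parity now reads
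\begin{equation*}
	\sigma(T,[a,b])=\deg_{LS}F(a)\cdot\deg_{LS}F(b)=\sgn E(a)\cdot\sgn E(b).
	\qedhere
\end{equation*}
\end{proof}

\begin{remark}[what is used]
The formula for $S$ does not contain $Z$, so no continuity of $Z$ in $\lambda$ is required. For this reason the dichotomies enter only at one parameter value at a time. We need neither uniform constants $K,\alpha$ nor continuous projectors.
\end{remark}

\begin{remark}[the Evans function as a determinant]
The proof yields more than the sign of $E$. For every $\lambda\in[a,b]$, the finite rank perturbation $S(\lambda)^{-1}T(\lambda)$ of the identity has determinant exactly $E(\lambda)$, and $Z$ maps $N(M(\lambda))$ isomorphically onto $N(T(\lambda))$.
\end{remark}

\section{Comparison and outlook}
\label{sec4}
\paragraph{Earlier proofs}
The proof in \cite{PS} has twelve steps and builds on separate theorems about admissibility and the Fredholm property. It uses the dual equation and a covering argument to find one subspace transversal to all ranges $R(T(\lambda))$. It then passes to a boundary value problem on a compact interval, compares the two associated vector bundles, conjugates to $\frac{\mathrm d}{\mathrm dt}$, and reduces once more to reach the Evans matrix. The argument in \cite{HP} uses clutched bundles over the circle and their first Stiefel--Whitney class. The one in \cite{SSW}, which aims at a more general index formula, uses adjoint operators and the index bundle in relative $K$-theory.

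The proof above needs no adjoint, no auxiliary boundary value problem and no bundle. It does not use the homotopy, product or reduction properties of the parity, and it obtains the Fredholm property as a by-product. The saving comes from letting the transversal subspace $R(J)$ depend on $\lambda$. It then has dimension exactly $d$, its preimage $R(Z)$ is explicit, and $T$ acts between the two as the Evans matrix.

\paragraph{Sources of the ingredients}
Solving on each semiaxis by Green's function and matching the two solutions is the method of Coppel \cite{Coppel} and Palmer \cite[Lemma~4.2]{Palmer}. Restricting a Fredholm operator to the preimage of a finite-dimensional transversal is the idea behind the reduction property in \cite{FP93,FPR}. Finite rank perturbations that make a Fredholm operator invertible are classical; they are the \emph{correctors} of Benevieri and Furi \cite{BF}, who use the signs of the resulting determinants to define orientations. The algebra in steps (III) and (IV) is of the kind familiar from Grushin problems \cite{SZ} and from the equivalence of operator functions after extension \cite{GKL}. Evans functions were identified with Fredholm determinants of Birman--Schwinger type operators by Gesztesy, Latushkin and Makarov \cite{GLM}. What we add is the explicit corrector $J(I_d-M)\ell$ and the resulting proof of \eqref{formula}.

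\paragraph{Other function spaces}
Let $T(\lambda)=\frac{\mathrm d}{\mathrm dt}-A(\cdot,\lambda)$ act from $W^{1,p}(\R)$ to $L^p(\R)$, where $1\leq p<\infty$. Then \eqref{member} still holds, functions in $W^{1,p}(\R)$ are bounded and continuous, and Lemma~\ref{lemhalf}(b) follows from \eqref{conv} and Young's inequality. So the proof of Thm.~\ref{thmmain} applies without change. For $p=2$ this gives the formula of \cite{HP} without limits of the coefficients at $\pm\infty$. If $A$ is continuous in $t$, the same proof also covers the pair $(BC^1(\R),BC(\R))$ and its subspaces of functions vanishing at infinity.

\appendix
\section*{Appendices}
\section{Parity and degree}
\label{appA}
Let $X,Y$ be real Banach spaces, and let $T:[a,b]\to F_0(X,Y)$ be continuous with $T(a)$ and $T(b)$ invertible. A \emph{parametrix} for $T$ is a continuous map $Q:[a,b]\to GL(Y,X)$ such that every $Q(\lambda)T(\lambda)-I_X$ is compact. The \emph{parity} is defined by
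\begin{equation}\label{parity}
	\sigma(T,[a,b]):=\deg_{LS}\bigl(Q(a)T(a)\bigr)\cdot\deg_{LS}\bigl(Q(b)T(b)\bigr),
\end{equation}
where $\deg_{LS}$ is the Leray--Schauder degree on the unit ball with respect to $0$. The right-hand side is the same for every parametrix \cite{FP91,FP93}.

If $F\in GL(X,X)$ and the range of $F-I_X$ lies in a finite-dimensional subspace $V$, then $F(V)=V$ and
\begin{equation}\label{degree}
	\deg_{LS}F=\sgn\det(F|_V).
\end{equation}
This is how the Leray--Schauder degree is defined for finite-dimensional perturbations of the identity \cite[\S8]{Deimling}.

\section{Existence of Evans functions}
\label{appB}
For completeness we show that the objects in Thm.~\ref{thmmain} exist under the assumptions of \cite{PS}. This is the classical roughness of exponential dichotomies (cf.\ \cite[Lecture~4]{Coppel}), with the usual contraction argument.

\begin{proposition}[roughness]\label{propex}
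If $(H_0$--$H_2)$ hold, then there is a $\rho>0$ such that an Evans function exists on every interval $[a,b]\subseteq\tilde\Lambda\cap[\lambda^\ast-\rho,\lambda^\ast+\rho]$.
\end{proposition}
\begin{proof}
By time reversal it suffices to construct the dichotomy on $\R_+$ and the map $\Xi^+$. Put $P:=P_{\lambda^\ast}^+(0)$, $\Gamma:=\Gamma_{\lambda^\ast}^+$, $B_\lambda:=A(\cdot,\lambda)-A(\cdot,\lambda^\ast)$ and
\begin{equation*}
	(\cK_\lambda x)(t):=\int_0^\infty\Gamma(t,r)B_\lambda(r)x(r)\dd r\quad\text{for }t\geq0.
\end{equation*}
For bounded measurable $x$, the function $\cK_\lambda x$ solves $\dot y=A(t,\lambda^\ast)y+B_\lambda(t)x(t)$ and has its initial value in $N(P)$. For $s\geq0$ and $\beta\in\set{0,\alpha/2}$, consider the norm $\sup_{t\geq0}e^{\beta\abs{t-s}}\abs{x(t)}$. In each of these norms, \eqref{ed} gives $\norm{\cK_\lambda}\leq4K\norm{B_\lambda}_\infty/\alpha$, which is at most $1/2$ for $\lambda$ near $\lambda^\ast$. Hence $H_\lambda(\cdot,s):=(I-\cK_\lambda)^{-1}\Gamma(\cdot,s)$ is continuous in $\lambda$ and satisfies
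\begin{equation}\label{Hbound}
	\abs{H_\lambda(t,s)}\leq2Ke^{-\alpha\abs{t-s}/2}\quad\text{for all }t,s\geq0.
\end{equation}
It solves \eqref{var} on $[0,s)$ and on $[s,\infty)$. For $s>0$ it jumps by $I_d$ at $t=s$ and satisfies $PH_\lambda(0,s)=0$, while $PH_\lambda(0,0)=P$.

Let $W_\lambda$ be the space of initial values of the solutions of \eqref{var} that are bounded on $\R_+$. If $x$ is such a solution with $x(0)\in N(P)$, then $x-\cK_\lambda x$ is a bounded solution of $(V_{\lambda^\ast})$ starting in $N(P)$. It vanishes by Lemma~\ref{lemhalf}(a), and so $x=0$. Thus $W_\lambda\cap N(P)=\set{0}$. Since $\Pi_\lambda:=H_\lambda(0,0)$ maps into $W_\lambda$ and $P\Pi_\lambda=P$, it is the projection onto $W_\lambda$ along $N(P)$.

For $s>0$, the jump relation $\xi=H_\lambda(s,s)\xi-H_\lambda(s-,s)\xi$ is the decomposition of $\xi$ in $\Phi_\lambda(s)W_\lambda\oplus\Phi_\lambda(s)N(P)$. Therefore $H_\lambda$ is Green's function for the projections $P_\lambda^+(s):=\Phi_\lambda(s)\Pi_\lambda\Phi_\lambda(s)^{-1}$, and \eqref{Hbound} is the dichotomy estimate. Applying $\Pi_\lambda$ to a fixed basis of $R(P)$ gives the $d-m^+$ continuous columns of $\Xi^+(\lambda)$.
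\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} P.~Benevieri and M.~Furi, \emph{A simple notion of orientability for Fredholm maps of index zero between Banach manifolds and degree theory}, Ann. Sci. Math. Qu\'ebec \textbf{22} (1998), 131--148.

\bibitem{Coppel} W.A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math., vol.~629, Springer, Berlin, 1978.

\bibitem{Deimling} K.~Deimling, \emph{Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{FP91} P.M.~Fitzpatrick and J.~Pejsachowicz, \emph{Parity and generalized multiplicity}, Trans. Amer. Math. Soc. \textbf{326} (1991), 281--305.

\bibitem{FP93} P.M.~Fitzpatrick and J.~Pejsachowicz, \emph{Orientation and the Leray--Schauder theory for fully nonlinear elliptic boundary value problems}, Mem. Amer. Math. Soc. \textbf{101} (1993), no.~483.

\bibitem{FPR} P.M.~Fitzpatrick, J.~Pejsachowicz and P.J.~Rabier, \emph{Orientability of Fredholm families and topological degree for orientable nonlinear Fredholm mappings}, J. Funct. Anal. \textbf{124} (1994), 1--39.

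\bibitem{GLM} F.~Gesztesy, Y.~Latushkin and K.A.~Makarov, \emph{Evans functions, Jost functions, and Fredholm determinants}, Arch. Ration. Mech. Anal. \textbf{186} (2007), 361--421.

\bibitem{GKL} I.C.~Gohberg, M.A.~Kaashoek and D.C.~Lay, \emph{Equivalence, linearization, and decomposition of holomorphic operator functions}, J. Funct. Anal. \textbf{28} (1978), 102--144.

\bibitem{HP} X.~Hu and A.~Portaluri, \emph{Bifurcation of heteroclinic orbits via an index theory}, Math. Z. \textbf{292} (2019), 705--723; arXiv:1704.06806.

\bibitem{LPS} I.P.~Longo, C.~P\"otzsche and R.~Skiba, \emph{Global bifurcation of homoclinic solutions}, arXiv:2409.03851 (2024).

\bibitem{Palmer} K.J.~Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{Pej} J.~Pejsachowicz, \emph{Bifurcation of homoclinics}, Proc. Amer. Math. Soc. \textbf{136} (2008), 111--118.

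\bibitem{PS} C.~P\"otzsche and R.~Skiba, \emph{Evans function, parity and nonautonomous bifurcations}, arXiv:2503.07221 (2025).

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

\bibitem{SSW} R.~Skiba, D.~Strzelecki and N.~Waterstraat, \emph{An index theorem in relative $K$-theory for first-order systems}, arXiv:2603.20523 (2026).
\end{thebibliography}

\end{document}
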